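\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry,bbm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\inn}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Failure of Censoring for the Potts Model]{Failure of the Censoring Inequality for the Ferromagnetic Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we settle the question of whether extra updates can delay mixing for the ferromagnetic Potts model started from a monochromatic configuration. With two spins they cannot, by the censoring inequality of Peres and Winkler. We show that with $q \ge 3$ spins they can. There are planar counterexamples at every temperature, and counterexamples on subgraphs of the square lattice at low temperature.

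The delay can be exponential. For every $q \ge 3$ and every temperature, we construct graphs of bounded degree on $N$ vertices where the Glauber dynamics stays far from equilibrium for time $e^{cN}$, although a fixed sequence of $O(N\log^2 N)$ updates mixes. The proofs rest on an exchange of two spins, and we realize this exchange in a ferromagnet on seven vertices.
\end{abstract}

\maketitle

\section{Introduction}

Censoring is one of the basic tools in the study of Glauber dynamics. One discards some of the updates, so that the system relaxes in an order that is convenient to analyze. Peres and Winkler \cite{PW} proved that for a monotone spin system started from its maximal configuration, discarding updates never decreases the total variation distance to equilibrium. Any upper bound for the censored dynamics therefore holds for the original one. Many results on the Ising model depend on this inequality, see for example \cite{DP, LMST, MT, MS}.

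We consider the ferromagnetic \emph{Potts model} with $q \ge 3$ spins and no external field. Its dynamics is not monotone, but the configuration $\mathbf 1$ with constant spin $1$ is a natural substitute for the maximal state. In 2011, Holroyd \cite{Hol} showed that censoring fails for proper colorings, lazy transpositions, and the antiferromagnetic Potts model. He left open the case of the ferromagnetic Potts model started from a constant configuration. To the best of our knowledge, it has remained open since.

We prove that the inequality fails in this case too. Starting from $\mathbf 1$, we obtain the following:
\begin{itemize}[leftmargin=*]
    \item a sequence of updates after which a given vertex is very unlikely to have spin $1$,
    \item a sequence of updates that mixes, but no longer does so when further updates are inserted,
    \item an exponential gap between the censored and the uncensored dynamics on graphs of bounded degree.
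\end{itemize}

Our construction can be described in the language of Ahn's analysis \cite{Ahn} of metastability in the three-state Potts model with an asymmetrical field. There the energy landscape is understood as a triangle of three Ising models, one for each pair of spins. The tool is the \emph{projection operator} $\mc P_{ab}$ of \cite{BGK}, which replaces every spin $a$ by $b$ and lowers the energy when $b$ has the stronger field. Without a field, no projection raises the energy, so we may go around the triangle:
\begin{equation}\label{eq:cycle}
    (1,2) \xrightarrow{\ \mc P_{23}\ } (1,3) \xrightarrow{\ \mc P_{12}\ } (2,3) \xrightarrow{\ \mc P_{31}\ } (2,1).
\end{equation}
We return to the first Ising model with its two spins exchanged.

A ferromagnet can carry out these projections. A vertex that is strongly bound to two frozen neighbors with spins $a \neq b$ behaves as an Ising spin with values $a,b$. A weak edge from it to an Ising spin with values $a,c$ transmits a signal through $\mc P_{bc}$. By \eqref{eq:cycle}, a path of four such vertices transmits a signal with the opposite sign.

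\paragraph{Mathematical Obstacles}
The first obstacle is that we cannot prescribe the frozen spins. They must be produced by the dynamics, and they tend to agree. However, the path is almost rigid unless the three frozen spins are distinct. In Lemma \ref{lem:gadget} we show that this rare event dominates the mean response, which is therefore negative.

The second obstacle is that a negative response is of use only if a field in favor of spin $1$ is switched \emph{on} after the frozen spins have been sampled. The configuration $\mathbf 1$ only supplies fields that can be switched \emph{off}. We resolve this by using the path twice. When a field is switched off, the first path responds with a small increase of spin $1$. An unstable fixed point, which again exists only for $q \ge 3$, converts this increase into a field that is switched on. The second path then produces a field against spin $1$.

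Finally, for the exponential gap we must make sure that the uncensored dynamics does not benefit from the same mechanism. We attach leaves to the relevant vertices. They slow down the uncensored dynamics until the mechanism has relaxed, and they have no effect on suitable block updates.

\paragraph{Relevant Works}
The closest work is \cite{Hol}. As there, we compare a sequence that reaches equilibrium with a longer one that does not, and we approximate block updates by repeated single-site updates. The use of pendant subgraphs appears in \cite{PW}.

Some consequences of monotonicity do survive for $q \ge 3$. In equilibrium, the set of vertices with spin $1$ is positively associated \cite{Cha, Hag}. For the uncensored dynamics on a torus at high temperature, Sly and Yang \cite{SY} proved that the initial state $\mathbf 1$ maximizes the expected number of such vertices. Censoring is also available for the random-cluster dynamics, see \cite{GL}.

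Three terminals are known to break inequalities that hold for two. This occurs for multiterminal cuts \cite{DJPSY} and in the counterexamples to the bunkbed conjecture \cite{Hollom, GPZ}, which also use a chain attached to three distinguished vertices. In Section \ref{sec:exp}, we use noisy majority on layered expanders, as in \cite{MMP}, and space-time clusters of minority spins, as in \cite{GSS}.

\paragraph{Outline}
Section \ref{sec:model} contains the definitions and the main results. In Section \ref{sec:proj} we construct a field against spin $1$ and disprove the censoring inequality. In Section \ref{sec:exp} we prove the exponential gap. Two elementary lemmas are deferred to the appendix.

\section{Model Description and Main Results}\label{sec:model}

Fix $q \ge 3$. A \emph{network} $G$ is a finite simple graph $(V,E)$ with couplings $J_e > 0$. For $\sigma \in \{1,\dots,q\}^V$, the Hamiltonian and the Gibbs measure are
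\[
    H_G(\sigma) = \sum_{\{x,y\} \in E} J_{xy}\one_{\{\sigma(x) \neq \sigma(y)\}}, \qquad \mu_G(\sigma) = \frac{e^{-H_G(\sigma)}}{Z_G}.
\]
We drop the subscript when the network is clear. A \emph{graph at inverse temperature $\beta$} is a network with $J_e = \beta$ for all $e$. The main results concern such graphs, and general couplings appear only in the proofs.

The \emph{update} $U_A$ of a \emph{block} $A \subseteq V$ resamples the spins in $A$ from $\mu$, conditionally on the other spins. We write $U_x$ for $U_{\{x\}}$. The \emph{Glauber dynamics} $\{X(t)\}_{t \ge 0}$ updates each vertex at the rings of an independent Poisson clock of rate one. Its law from the initial state $\mathbf 1$ is denoted by $\PP_{\mathbf 1}$.

A \emph{word} is a finite sequence of vertices $w = (x_1,\dots,x_m)$. Define
\[
    \nu_w = \delta_{\mathbf 1}U_{x_1}\cdots U_{x_m},
\]
and let $\|\cdot\|$ denote the total variation distance. The \emph{censoring inequality} is the assertion that
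\begin{equation}\label{eq:cens}
    \|\nu_{w'} - \mu\| \le \|\nu_w - \mu\| \quad \text{whenever $w$ is a subsequence of $w'$.}
\end{equation}
For two spins, it holds on every network \cite[Theorem 1.1]{PW}.

\subsection{Results on censoring}

For two spins, monotonicity gives $\nu_w(\sigma(x) = 1) \ge 1/2$ for all $w$ and $x$. For $q \ge 3$ there is no positive lower bound.

\begin{theorem}[Loss of the initial spin]\label{thm:bias}
    For all $\beta,\ee > 0$, there are a connected planar graph at inverse temperature $\beta$, a vertex $x$, and a word $w$ such that $\nu_w(\sigma(x) = 1) < \ee$.
\end{theorem}

The next theorem answers the question in \cite{Hol}.

\begin{theorem}[Failure of censoring]\label{thm:cens}
    For all $\beta,\ee > 0$, there are a connected planar graph at inverse temperature $\beta$, a word $w'$, and a subsequence $w$ of $w'$ such that
    \begin{equation}\label{eq:fail}
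        \|\nu_w - \mu\| < \ee, \qquad \|\nu_{w'} - \mu\| > 1 - \frac1q - \ee.
    \end{equation}
\end{theorem}

Take $\ee = 1/3$ and insert the missing letters one at a time. Then some single insertion strictly increases the distance to equilibrium.

\begin{theorem}[Square lattice]\label{thm:lattice}
    Let $\ee > 0$. For all sufficiently large $\beta$, the graph in Theorem \ref{thm:cens} can be taken to be an induced subgraph of $\ZZ^2$.
\end{theorem}

These three theorems are proved in Subsection \ref{subsec:cens}.

\subsection{Exponential delay}

One could still hope that censoring is valid up to a polynomial loss in time, which would suffice for many applications. This also fails.

\begin{theorem}[Exponential delay]\label{thm:exp}
    For all $\beta,\ee > 0$, there are constants $\Delta, C, c > 0$ and connected graphs at inverse temperature $\beta$, with maximum degree at most $\Delta$ and an arbitrarily large number $N$ of vertices, for which the following hold.
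    \begin{enumerate}[(a), leftmargin=*]
        \item Some word $w$ of length at most $CN\log^2 N$ satisfies $\|\nu_w - \mu\| < \ee$.
        \item For all $t \le e^{cN}$,
        \[
            \big\|\PP_{\mathbf 1}[X(t) \in \cdot\,] - \mu\big\| \ge 1 - \frac1q - e^{-cN}.
        \]
    \end{enumerate}
\end{theorem}

Part (a) yields a deterministic censoring of $X$. Divide time into intervals of length $2\log N$, and in the $i$-th interval keep only the updates of the $i$-th letter of $w$. Every interval contains such an update with probability $1 - o(1)$, and $U_x^2 = U_x$. So the censored dynamics is within $\ee + o(1)$ of equilibrium at a time of order at most $N\log^3 N$. Parts (a) and (b) are proved in Subsections \ref{subsec:fast} and \ref{subsec:slow}.

\begin{remark}
    Our graphs are built for the purpose, and $\Delta$ is large. We do not decide whether \eqref{eq:cens} holds on boxes or tori.
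\end{remark}

\section{Projection Operators and Proofs}\label{sec:proj}

In this section, we turn the cycle \eqref{eq:cycle} into a field against spin $1$. The result is Proposition \ref{prop:device}, from which all four theorems follow.

\subsection{Notations and preliminaries}

A \emph{field $h$ at $u$} multiplies the Gibbs weight by $\exp(h\one_{\{\sigma(u) = 1\}})$. The \emph{bias} of a vertex $x$ is $\PP[\sigma(x) = 1] - \PP[\sigma(x) = 2]$. Any law obtained from $\mathbf 1$ by updates, with or without such fields, is symmetric in the spins $2,\dots,q$. The bias then equals $(q\,\PP[\sigma(x) = 1] - 1)/(q-1)$. An isolated vertex in a field $h$ has bias
\[
    f(h) \coloneqq \frac{e^h - 1}{e^h + q - 1}.
\]
Define $J_\ell > 0$ by $f(J_\ell) = f(\beta)^\ell$. A \emph{sweep} of a block updates each of its vertices once, in a fixed order. A subnetwork is \emph{pendant at $x$} if it meets the rest of the network only in the vertex $x$.

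\begin{lemma}\label{lem:basic}
    Block updates have the following properties.
    \begin{enumerate}[(a), leftmargin=*]
        \item From any configuration, the result of $j$ sweeps of $A$ is within distance $(1-\rho)^j$ of the result of $U_A$. Here $\rho > 0$ depends only on $q$, $|A|$, and $\max_{x \in A}\sum_y J_{xy}$.
        \item If $K$ is pendant at $x$, then the sum of $e^{-H_K}$ over the spins of $K \setminus \{x\}$ does not depend on $\sigma(x)$.
        \item Replace each edge $e$ of a network $G$ by internally disjoint paths with coupling $\beta$, whose lengths $\ell_1,\ell_2,\dots$ satisfy $\sum_i J_{\ell_i} = J_e$. Then the new Gibbs measure has marginal $\mu_G$ on $V$. For $A \subseteq V$, let $\hat A$ consist of $A$ and the interiors of the paths with an endpoint in $A$. Then $U_{\hat A}$ acts on the spins of $V$ as $U_A$ does in $G$. This remains true if the Gibbs weight is multiplied by a positive function of the spins of $V$.
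    \end{enumerate}
\end{lemma}
\begin{proof}
    A sweep preserves the conditional Gibbs measure on $A$, and it produces each configuration on $A$ with probability bounded below. This gives (a). Part (b) holds by the symmetry among the spins. For (c), sum over the interior spins of the paths and use Lemma \ref{lem:aux}(a).
\end{proof}

The following is the zero-field form of the projection lemma in \cite{Ahn}.

\begin{lemma}[Projection]\label{lem:proj}
    For all spins $a,b$ and all $\sigma$, we have $H(\mc P_{ab}\sigma) \le H(\sigma)$.
\end{lemma}
\begin{proof}
    Two vertices that agree in $\sigma$ also agree in $\mc P_{ab}\sigma$.
\end{proof}

Let $e_1,\dots,e_q$ be the standard basis of $\RR^q$. We also let $\mc P_{ab}$ act linearly on $\RR^q$, sending $e_a$ to $e_b$ and fixing the other basis vectors.

\subsection{A cycle of projections}

Let $F_\star$ be the planar network in Figure \ref{fig:gadget}. The three edges of the path $x_1x_2x_3x_4$ have coupling $\delta$. The other eight edges have coupling $J$, and they are
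\[
    x_1 \sim y_1,y_2, \qquad x_2 \sim y_1,y_3, \qquad x_3 \sim y_2,y_3, \qquad x_4 \sim y_2,y_1.
\]
Write $Y = (\sigma(y_1),\sigma(y_2),\sigma(y_3))$ and $\phi_i = \one_{\{\sigma(x_i) = 1\}}$. Under $\mu_{F_\star}$, define
\[
    \chi = \Cov(\phi_1,\phi_4), \qquad \kappa = \EE\big[\Cov(\phi_1,\phi_4 \mid Y)\big].
\]

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.2, v/.style={circle,draw,fill=white,inner sep=1.5pt,font=\small}]
    \node[v] (x1) at (0,0) {$x_1$};
    \node[v] (x2) at (1.5,0) {$x_2$};
    \node[v] (x3) at (3,0) {$x_3$};
    \node[v] (x4) at (4.5,0) {$x_4$};
    \node[v,fill=black!15] (y1) at (1.5,1.7) {$y_1$};
    \node[v,fill=black!15] (y2) at (3,-1.3) {$y_2$};
    \node[v,fill=black!15] (y3) at (2.25,0.6) {$y_3$};
    \draw[dashed] (x1)--(x2) (x2)--(x3) (x3)--(x4);
    \draw[thick] (y1)--(x1) (y1)--(x2) (y1)--(x4) (y2)--(x1) (y2)--(x3) (y2)--(x4) (y3)--(x2) (y3)--(x3);
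\end{tikzpicture}
\caption{\label{fig:gadget} The network $F_\star$. Solid edges are strong and dashed edges are weak. When $Y = (1,2,3)$, the dashed edges carry out the three projections in \eqref{eq:cycle}.}
\end{figure}

\begin{lemma}\label{lem:gadget}
    There are $J,\delta > 0$ such that $\kappa < 0 < \chi$.
\end{lemma}
\begin{proof}
    Put $r = e^{-J}$ and $t = e^\delta - 1$. We first expand in $t$ for fixed $r$. Given $Y$, let $\omega_i(a) = r^j$, where $j$ is the number of neighbors of $x_i$ among $y_1,y_2,y_3$ whose spin differs from $a$. Set
    \[
        Z_i = \sum_a \omega_i(a), \qquad p_i = \omega_i/Z_i, \qquad C_i = \operatorname{diag}(p_i) - p_ip_i^{\mathsf T}.
    \]
    Given $Y$, the spins along the path form a Markov chain. Let $\tilde p$ be the conditional law of $\sigma(x_{i+1})$ when the edge $x_ix_{i+1}$ is deleted, so that $\tilde p = p_{i+1} + O(t)$. The transition matrix from $x_i$ to $x_{i+1}$ is
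    \[
        Q_i(a,b) = \frac{\tilde p(b)(1 + t\one_{\{a=b\}})}{1 + t\tilde p(a)} = \tilde p(b) + t\,C_{i+1}(a,b) + O(t^2).
    \]
    Let $\Sigma_i(a,b) = \Cov(\one_{\{\sigma(x_1) = a\}},\one_{\{\sigma(x_i) = b\}} \mid Y)$. Then $\Sigma_1 = C_1 + O(t)$ and $\Sigma_{i+1} = \Sigma_iQ_i$. The rows of $\Sigma_i$ sum to zero, so the term $\tilde p(b)$ does not contribute. Hence
    \[
        \Sigma_4 = t^3C_1C_2C_3C_4 + O(t^4).
    \]
    By the symmetry among the spins, $q\kappa = \EE[\tr\Sigma_4]$. At $t = 0$, the law of $Y$ is proportional to $Z_1Z_2Z_3Z_4$. Therefore
    \begin{equation}\label{eq:kappa}
        q\kappa = t^3\,\frac{\sum_Y \tr\big[(Z_1C_1)(Z_2C_2)(Z_3C_3)(Z_4C_4)\big]}{\sum_Y Z_1Z_2Z_3Z_4} + O(t^4).
    \end{equation}

    Next, we expand the numerator in $r$. For $Y = (a,b,c)$, let
    \[
        v_1 = e_a - e_b, \qquad v_2 = e_a - e_c, \qquad v_3 = e_b - e_c, \qquad v_4 = e_b - e_a.
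    \]
    We claim that
    \[
        Z_iC_i = \frac1{Z_i}\sum_{s<s'}\omega_i(s)\omega_i(s')(e_s - e_{s'})(e_s - e_{s'})^{\mathsf T} = \frac r2\,v_iv_i^{\mathsf T} + O(r^2).
    \]
    If the two strong neighbors of $x_i$ disagree, then two values of $\omega_i$ equal $r$ and the others equal $r^2$. If they agree, then one value equals $1$, the others equal $r^2$, and $v_i = 0$. The claim follows in both cases. So the numerator in \eqref{eq:kappa} is
    \[
        \frac{r^4}{16}\sum_Y \inn{v_1,v_2}\inn{v_2,v_3}\inn{v_3,v_4}\inn{v_4,v_1} + O(r^5).
    \]
    A term vanishes unless $a,b,c$ are distinct. In that case
    \[
        v_2 = \mc P_{bc}v_1, \qquad v_3 = \mc P_{ab}v_2, \qquad v_4 = \mc P_{ca}v_3 = -v_1,
    \]
    and the four inner products are $1,1,1,-2$. Thus the numerator equals
    \[
        -\frac{q(q-1)(q-2)}{8}\,r^4 + O(r^5),
    \]
    which is negative for small $r$.

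    The strong edges connect all seven vertices. Hence, at $t = 0$, the Gibbs measure concentrates on the monochromatic configurations as $r \to 0$, and $\chi \to (q-1)/q^2 > 0$. It now suffices to fix a small $r$ and then a small $t$.
\end{proof}

We fix these values of $J$ and $\delta$ from now on.

\subsection{A field against the initial spin}

A \emph{source} consists of a connected planar network, an output vertex $o$, and two finite, possibly empty, sequences of blocks $W_1,W_2$. Start from $\mathbf 1$ and update the blocks of $W_1$, then those of $W_2$. Let $m_j$ be the bias of $o$ at the end of $W_j$. We call $(m_1,m_2)$ the \emph{signal} of the source. Let $\mc M \subseteq \RR^2$ be the closure of the set of all signals.

The next lemma says that a signal can be applied to another network as a field, with negligible feedback.

\begin{lemma}\label{lem:feed}
    Let $(m_1,m_2) \in \mc M$ and $\gamma > 0$. Let $F$ be a connected planar network with vertices $u,u'$ and blocks $A_1,A_2$. Start $F$ from $\mathbf 1$, update $A_1$ with the field $\gamma m_1$ at $u$, and then update $A_2$ with the field $\gamma m_2$ at $u$. If $m_j'$ is the bias of $u'$ after the $j$-th update, then $(m_1',m_2') \in \mc M$.
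\end{lemma}
\begin{proof}
    The pair $(m_1',m_2')$ is continuous in $(m_1,m_2)$. So we may assume that $(m_1,m_2)$ is the signal of a source. Take $k$ copies of this source, and join their outputs $o_1,\dots,o_k$ to $u$ by edges of coupling $\gamma/k$. The new edges are bridges, so the resulting network is connected and planar. Let $W_j'$ consist of $W_j$ in every copy, followed by $A_j$. With the output $u'$, this is a source.

    We compare the copies with $k$ independent copies that are not joined to $u$. Whatever the spin of $u$, the new edge changes the probabilities in an update by a factor between $e^{-\gamma/k}$ and $e^{\gamma/k}$. Couple the updates one after another. A copy that still agrees with its isolated version then ceases to do so with probability at most $\gamma/k$ per update. So the expected number of copies that ever differ is at most $\gamma(|W_1| + |W_2|)$, for every $k$.

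    By the law of large numbers, at the moment when $A_j$ is updated we have
    \begin{equation}\label{eq:lln}
        \xi(a) \coloneqq \frac\gamma k\,\#\{i : \sigma(o_i) = a\} \longrightarrow \gamma m_j\one_{\{a = 1\}} + \frac{\gamma(1 - m_j)}{q}
    \end{equation}
    in probability as $k \to \infty$. The update of $A_j$ is its update in $F$ with the additional weight $e^{\xi(\sigma(u))}$. It depends continuously on $\xi$ and is unaffected by adding a constant to $\xi$. Therefore the signal of the new source converges to $(m_1',m_2')$.
\end{proof}

\begin{proposition}\label{prop:neg}
    There is a source whose signal satisfies $m_2 < 0$.
\end{proposition}
\begin{proof}
    Whenever Lemma \ref{lem:feed} is applied to $F_\star$, we take $u = x_1$, $u' = x_4$, $A_1 = V(F_\star)$, and $A_2 = \{x_1,x_2,x_3,x_4\}$.

    \medskip\noindent
    \emph{Step 1. Switching a field off.}
    A single vertex with $W_1$ empty and $W_2 = (\{o\})$ has the signal $(1,0)$. Apply it to $F_\star$ with a small $\gamma = h$. After the first update, the law is $\mu_{F_\star}$ tilted by $e^{h\phi_1}$. So $\phi_4$ has mean $1/q + h\chi + O(h^2)$. The second update has no field, and after it $\phi_4$ has mean
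    \[
        \frac1q + h\Cov\big(\phi_1,\EE[\phi_4 \mid Y]\big) + O(h^2) = \frac1q + h(\chi - \kappa) + O(h^2).
    \]
    By Lemma \ref{lem:gadget}, $\mc M$ contains a point with $0 < m_1 < m_2 < f(\log(q-1))$.

    \medskip\noindent
    \emph{Step 2. Separating the two values.}
    Let $\gamma = f^{-1}(m_2)/m_2$ and $\psi(m) = f(\gamma m)$. Apply Lemma \ref{lem:feed} repeatedly, with $F$ a single vertex that is updated both times. This gives $(\psi^j(m_1),\psi^j(m_2)) \in \mc M$ for every iterate $\psi^j$. We have $\psi(m_2) = m_2$, and $\psi^j(m_1) \to 0$ by Lemma \ref{lem:aux}(b). Since $\mc M$ is closed, $(0,m_2) \in \mc M$.

    \medskip\noindent
    \emph{Step 3. Switching a field on.}
    Apply $(0,m_2)$ to $F_\star$ with $\gamma = h/m_2$. The first update produces $\mu_{F_\star}$. The second keeps $Y$ and tilts the conditional law by $e^{h\phi_1}$. After it, $\phi_4$ has mean $1/q + h\kappa + O(h^2)$, which is less than $1/q$ for small $h > 0$. So $\mc M$ contains a point with a negative second coordinate. As the signals are dense in $\mc M$, some signal has the same property.
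\end{proof}

We state the outcome in the form that will be used. An \emph{$(h,\eta)$-device} consists of a connected planar graph at inverse temperature $\beta$, a root $x$, a word $v$ that does not contain $x$, and a block $A \ni x$. It is required to have the following property for every $g \in \RR^q$. Start from $\mathbf 1$, apply $v$, and then update $A$ with the additional weight $e^{g(\sigma(x))}$. Then the law of $\sigma(x)$ is within distance $\eta$ of the law proportional to
\[
    \exp\big(g(a) + h\one_{\{a = 1\}}\big), \qquad a = 1,\dots,q.
\]
When the device is pendant at $x$ in a larger graph, $g$ accounts for the other neighbors of $x$.

\begin{proposition}\label{prop:device}
    For all $\beta,\eta > 0$ and $h < 0$, there is an $(h,\eta)$-device.
\end{proposition}
\begin{proof}
    Take the source of Proposition \ref{prop:neg} and set $\gamma = h/m_2 > 0$. Join the outputs of $k$ copies to a new vertex $x$ with coupling $\gamma/k$. Update $W_1$ and $W_2$ in every copy, and then update $x$. The laws proportional to $e^{g+\xi}$ and $e^{g+\xi'}$ are within distance $2\max_a|\xi(a) - \xi'(a)|$, uniformly in $g$. So by \eqref{eq:lln}, the required property holds with error $\eta/3$ for some $k$.

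    It remains to make the couplings equal and to pass to single-site updates. Since $J_\ell \to 0$, the numbers $jJ_\ell$ with $j \ge 1$ and $\ell \ge 2$ are dense in $(0,\infty)$. Move every coupling to such a number. If the changes are small, this costs at most $\eta/3$, again uniformly in $g$. Now replace an edge of coupling $jJ_\ell$ by $j$ paths of length $\ell$, which preserves planarity. Enlarge the blocks as in Lemma \ref{lem:basic}(c), which does not change the law of $\sigma(x)$. Only the last block contains $x$, and we call it $A$. By Lemma \ref{lem:basic}(a), the other blocks can be replaced by sweeps at a cost of $\eta/3$. These sweeps form the word $v$.
\end{proof}

\subsection{Failure of censoring}\label{subsec:cens}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
    Take an $(h,\ee/3)$-device with $h < 0$ and $e^h < \ee/3$, and let $g = 0$. The word $w$ consists of $v$ followed by sufficiently many sweeps of $A$.
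\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cens}]
    Join two vertices $x,z$ by $j$ paths of length two, and let $I$ be the set of midpoints. Choose $j$ so that $L = jJ_2$ satisfies $(q-1)e^{-L} < \ee/2$. Attach a $(-L,\ee/2)$-device pendant at $x$. Let $V$ be the vertex set of the resulting planar graph, and consider the two sequences
    \[
        W = \big(v,\ A \cup I,\ V \setminus \{x\}\big), \qquad W' = \big(V \setminus \{x,z\},\ v,\ A \cup I,\ V \setminus \{x\}\big).
    \]

    In $W$, the vertex $z$ has spin $1$ when $A \cup I$ is updated. Summing over $I$ gives $g(a) = L\one_{\{a = 1\}}$, which the device cancels. So the law of $\sigma(x)$ is within $\ee/2$ of the uniform law, which is its law under $\mu$. After the last block, the law of the whole configuration is within $\ee/2$ of $\mu$.

    In $W'$, the first block produces $\mu(\,\cdot \mid \sigma(x) = \sigma(z) = 1)$. Updates preserve $\mu$, so all later laws are bounded by $\mu(\cdot)/\mu(\sigma(x) = \sigma(z) = 1)$. Just before the last block, $z$ still has spin $1$. By Lemma \ref{lem:basic}(b) and (c), the probability that $\sigma(x) \neq 1$ at that moment is at most
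    \[
        \frac{\mu(\sigma(x) \neq 1,\ \sigma(z) = 1)}{\mu(\sigma(x) = \sigma(z) = 1)} = (q-1)e^{-L} < \frac\ee2.
    \]
    The last block does not change $\sigma(x)$. Hence the final distance to $\mu$ exceeds $1 - 1/q - \ee/2$.

    Finally, replace each block by a large number of sweeps, in the same way in $W$ and $W'$. This gives words $w$ and $w'$ satisfying \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
    Let $G,w,w'$ be given by Theorem \ref{thm:cens} at inverse temperature $1$. Define $\lambda > 0$ by $e^{-q\lambda} = f(1)$. Consider the subgraph of $\ZZ^2$ given by Lemma \ref{lem:embed}, at inverse temperature $\beta \to \infty$. It has a tree $T_x$ for each vertex $x$ of $G$, and a path for each edge. A path has length $\ell = (\lambda + o(1))e^\beta$, so
    \[
        f(J_\ell) = \Big(1 - \frac{q}{e^\beta + q - 1}\Big)^\ell \longrightarrow f(1).
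    \]
    After summing over its interior, the path therefore acts as an edge of coupling $1 + o(1)$.

    The configurations on $T_x$ that are not monochromatic have total internal weight
    \[
        q\big(1 + (q-1)e^{-\beta}\big)^{|T_x| - 1} - q = o(1),
    \]
    and the paths change relative weights by a bounded factor. This has two consequences. First, in equilibrium all trees are monochromatic with probability $1 - o(1)$, and the law of their spins tends to $\mu_G$. Second, let $B_x$ consist of $T_x$ and the interiors of the paths leaving it. If all trees are monochromatic, then $U_{B_x}$ keeps them so and acts on their spins as $U_x$ does in $G$, up to an error $o(1)$.

    Replace each letter $x$ of $w$ and $w'$ by $B_x$. Then append the block consisting of the interiors of all paths. After this last update, the distance to equilibrium equals the distance between the marginals on the trees. So the two distances converge to $\|\nu_w - \mu_G\|$ and $\|\nu_{w'} - \mu_G\|$. The inequalities \eqref{eq:fail} are strict, and thus hold for large $\beta$. They persist when the blocks are replaced by sufficiently many sweeps.
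\end{proof}

\section{Expander Graphs and Proofs}\label{sec:exp}

In this section, we prove Theorem \ref{thm:exp}. The pair $x,z$ above is replaced by an expander, whose energy landscape has $q$ valleys separated by a barrier of linear height. Devices allow the censored dynamics to choose one of the valleys at random.

\subsection{Notations and preliminaries}

Suppose that each of $m$ successive trials fails with conditional probability at most $p$. A union bound over subsets gives
\begin{equation}\label{eq:binom}
    \PP[\text{at least $\alpha m$ trials fail}] \le (2p^\alpha)^m.
\end{equation}
We also use the standard fact that in a graph of maximum degree $\Delta$, a given vertex lies in at most $(e\Delta)^m$ connected sets of size $m$.

Friedman's theorem \cite{Fri, Bor} states that for fixed $d \ge 3$, the nontrivial eigenvalues of a uniform simple $d$-regular graph on $m$ vertices are at most $2\sqrt{d-1} + o(1)$ in absolute value, with probability tending to one. So for all large even $m$ we may fix such a graph with the bound $3\sqrt d$. Let $\mc E(m,d)$ be its bipartite double cover, which has two sides of size $m$. For a subset $S$ of one side, let $\Gamma(S)$ be the set of vertices with at least $d/4$ neighbors in $S$.

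\begin{lemma}\label{lem:exp}
    For $d \ge 1152$, the graph $\mc E(m,d)$ has the following properties.
    \begin{enumerate}[(a), leftmargin=*]
        \item If $S$ lies in one side and $|S| \le m/8$, then $|\Gamma(S)| \le |S|/2$.
        \item If $S$ is any set of at most $m$ vertices, then at least $d|S|/4$ edges leave $S$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    For (a), let $d_S(x)$ be the number of neighbors of $x$ in $S$. The eigenvalue bound gives $\sum_x(d_S(x) - d|S|/m)^2 \le 9d|S|$, where $x$ runs over the other side. Each $x \in \Gamma(S)$ contributes at least $(d/8)^2$. So $|\Gamma(S)| \le 576|S|/d$. For (b), the same bound shows that at least $(d - 3\sqrt d)|S|(1 - |S|/(2m))$ edges leave $S$.
\end{proof}

\subsection{Construction and energy landscape}

We first define a core graph $B$ on $V_1 \cup V_2$, with parameters $d,n_0,D,k$. The set $V_1$ is a disjoint union of layers $L_0,\dots,L_k$, where
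\[
    |L_0| = |L_1| = n_0, \qquad |L_{i+1}| = 2|L_i| \quad (i \ge 1).
\]
Both $V_1$ and $V_2$ have $n = 2^kn_0$ vertices. The edges are as follows.
\begin{itemize}[leftmargin=*]
    \item Every vertex of $L_0$ is joined to every vertex of $L_1$.
    \item For $1 \le i < k$, each half of $L_{i+1}$ is joined to $L_i$ by a copy of $\mc E(|L_i|,d)$.
    \item The sets $V_1$ and $V_2$ are joined by $\mc E(n,D)$.
\end{itemize}
A vertex of $V_1$ has at most $n_0 + 3d$ neighbors in $V_1$.

For $x \in V_1$, let $r_x$ be the number of its neighbors in the next layer and in $V_2$. This takes at most three values, which do not depend on $k$. Fix a $(-\beta r_x,\eta)$-device for each value, and attach a copy pendant at each $x \in V_1$. Finally, attach $M$ leaves to every vertex of $B$. This defines the graph $G$. Let $K_x$ be the whole pendant part at $x \in V(B)$, including $x$. By Lemma \ref{lem:basic}(b), the marginal of $\mu = \mu_G$ on $B$ is $\mu_B$.

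The parameters are chosen in the following order.
\begin{enumerate}[(1), leftmargin=*]
    \item Take $d \ge 1152$ with $qe^{-\beta d/2} \le 4^{-65}$.
    \item Take $n_0$ even and large, and then $\eta \le 4^{-65}$ small, as required in Lemma \ref{lem:broadcast}.
    \item Take $D \ge 4(n_0 + 3d)$ so large that, with $p_\star = qe^{-\beta D/4}$,
    \begin{equation}\label{eq:D}
        q^2e^{-\beta D/64} \le (16q)^{-2}, \qquad 8eD\,p_\star^{1/4} \le e^{-2}.
    \end{equation}
    \item Take $M$ large, as required in Lemma \ref{lem:warm}.
\end{enumerate}
Only $k$ tends to infinity. Thus $G$ is connected, its degrees are bounded, and its number $N$ of vertices is of order $n$.

Define the \emph{valley} $\mc W_s$ as the set of configurations in which at most $n/16$ vertices of $B$ have a spin other than $s$. Let $\mc R$ be the complement of $\mc W_1 \cup \dots \cup \mc W_q$. The valleys are disjoint, and a single-site update that leaves a valley lands in $\mc R$.

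\begin{lemma}[Energy barrier]\label{lem:barrier}
    We have $\mu(\mc R) \le (16q)^{-2n}$.
\end{lemma}
\begin{proof}
    Let $\sigma \in \mc R$. We project its restriction to $B$ onto a configuration with two spins, each occupying more than $n/16$ vertices. If some spin already occupies more than $n/16$ vertices, merge all the others. Otherwise, merge spins one at a time until the merged class first exceeds $n/16$, and then merge the rest. Lemmas \ref{lem:proj} and \ref{lem:exp}(b) now give $H_B(\sigma) \ge \beta Dn/64$. Since $Z_B \ge 1$, we obtain $\mu(\mc R) \le q^{2n}e^{-\beta Dn/64}$, and \eqref{eq:D} applies.
\end{proof}

\subsection{The censored dynamics}\label{subsec:fast}

The updates come in two stages. In the \emph{first stage}, we go through $V_1$ layer by layer, starting with $L_0$. At each $x$, we apply the word of its device, and then update the block of the device together with the leaves of $x$. Let $\mc A_s$ be the event that at most $n/16$ vertices of $V_1$ have a spin other than $s$.

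\begin{lemma}\label{lem:broadcast}
    If $n_0$ is large and $\eta$ is small, then for all large $k$, each $\mc A_s$ has probability at least $(1 - \ee/2)/q$ after the first stage. The choice of $n_0$ and $\eta$ does not depend on $D$ or $M$.
\end{lemma}
\begin{proof}
    When $x$ is updated, its $r_x$ neighbors in the next layer and in $V_2$ still have spin $1$. The device cancels their effect, and the leaves have no effect by Lemma \ref{lem:basic}(b). So, given the steps at all earlier vertices, the law of $\sigma(x)$ is within $\eta$ of the law proportional to
    \[
        \exp\big(\beta\,\#\{\text{neighbors of $x$ in the previous layer with spin $a$}\}\big).
    \]

    In particular, the spins of $L_0$ are within distance $n_0\eta$ of independent uniform spins. Say that $s$ \emph{leads} if its count in $L_0$ exceeds every other count by at least $n_0^{1/4}$. For independent uniform spins, this has probability tending to $1/q$ as $n_0 \to \infty$, by symmetry and the central limit theorem. If $s$ leads, then all of $L_1$ takes spin $s$, except with probability at most $n_0(qe^{-\beta n_0^{1/4}} + \eta)$.

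    Now suppose that for some $i \ge 1$, at most $|L_i|/32$ vertices of $L_i$ differ from $s$. By Lemma \ref{lem:exp}(a), at most $|L_{i+1}|/64$ vertices of $L_{i+1}$ have $d/4$ or more such neighbors. Any other vertex of $L_{i+1}$ fails to take spin $s$ with conditional probability at most $qe^{-\beta d/2} + \eta \le 4^{-64}$. By \eqref{eq:binom} with $\alpha = 1/64$, at most $|L_{i+1}|/32$ vertices of $L_{i+1}$ differ from $s$, except with probability at most $2^{-|L_{i+1}|}$.

    These last errors sum to at most $2^{-n_0}$. If no error occurs, then at most $n_0 + n/32 \le n/16$ vertices of $V_1$ differ from $s$. The lemma follows by taking $n_0$ large and then $\eta$ small.
\end{proof}

The \emph{second stage} has $T = \lceil 7\log n\rceil$ rounds. In round $t$, we update the blocks $V(K_x)$ one at a time in a fixed order. Here $x$ runs over $V_2$ if $t$ is odd, and over $V_1$ if $t$ is even. By Lemma \ref{lem:basic}(b), the spins of $B$ evolve by the single-site updates of $\mu_B$.

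\begin{lemma}\label{lem:couple}
    Two copies of the second stage, started from any two configurations in the same $\mc A_s$, can be coupled so that they finally agree on $B$ with probability $1 - o(1)$, uniformly in the initial configurations.
\end{lemma}
\begin{proof}
    A \emph{point} is a pair $(x,t)$ such that $x$ is updated in round $t$. We include the points $(x,0)$ for $x \in V_1$, which carry the initial spins. For $t \ge 1$, the \emph{parents} of $(x,t)$ are the points that carry the current spins of the neighbors of $x$ in $B$ at the moment of this update. They lie in rounds $t-2$, $t-1$, or $t$, and those on the opposite side lie in round $t-1$. Joining each point to its parents gives a graph of maximum degree at most $4D$.

    At each point with $t \ge 1$, both copies choose the spin by inverting its distribution function at the same uniform variable, with $s$ listed first. Call the point \emph{noisy} if this variable exceeds $1 - p_\star$. Suppose that fewer than $D/4$ neighbors of $x$ on the opposite side differ from $s$. Then $s$ exceeds every other spin among the neighbors of $x$ in $B$ by at least $D/2 - (n_0 + 3d) \ge D/4$. So $x$ takes spin $s$ unless the point is noisy.

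    Call a point \emph{bad} if its spin differs from $s$ in at least one copy. Let $S_t$ be the set of $x$ for which $(x,t)$ is bad. With $\Gamma$ taken in $\mc E(n,D)$, we have shown that
    \begin{equation}\label{eq:bad}
        S_{t+1} \subseteq \Gamma(S_t) \cup \{x : (x,t+1) \text{ is noisy}\}.
    \end{equation}

    We may assume the following two properties.
    \begin{enumerate}[(i), leftmargin=*]
        \item Each round has at most $n/16$ noisy points.
        \item In every connected set of at least $\log n$ points, at most a quarter of the points are noisy.
    \end{enumerate}
    Indeed, by \eqref{eq:binom} and \eqref{eq:D}, they fail with probability at most
    \[
        T\big(2p_\star^{1/16}\big)^n + n(T+1)\sum_{m \ge \log n}\big(8eD\,p_\star^{1/4}\big)^m = o(1).
    \]
    Since $|S_0| \le n/8$, it follows from (i), \eqref{eq:bad}, and Lemma \ref{lem:exp}(a) that $|S_t| \le n/8$ for all $t$.

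    Suppose that the copies disagree at a point $(x,t_0)$ with $t_0 \in \{T-1,T\}$. Consider the points reached from $(x,t_0)$ by repeatedly passing to a bad parent, together with $(x,t_0)$ itself. Let $C_t \subseteq S_t$ be the part in round $t$, and let $b_t = \sum_{j \ge t}|C_j|$. For $t \le t_0$, the $b_t$ points counted here form a connected set. Every disagreement is bad, and every disagreement after round $0$ has a disagreeing parent. Hence $b_t \ge (t_0 - t)/2$.

    A vertex of $C_{j+1}$ whose point is not noisy lies in $\Gamma(S_j)$. All its neighbors in $S_j$ belong to $C_j$, so it lies in $\Gamma(C_j)$. Sum over $j \ge t$, and use Lemma \ref{lem:exp}(a) and (ii). Whenever $b_{t+1} \ge \log n$, we obtain
    \[
        b_{t+1} \le \tfrac12 b_t + \tfrac14 b_{t+1}, \qquad \text{that is,} \qquad b_t \ge \tfrac32 b_{t+1}.
    \]
    This applies for $t + 1 \le t_0 - 2\log n$. Thus $b_0 \ge (3/2)^{5\log n - 2} \ge \frac49 n^2$. For large $n$, this exceeds the total number $n(T+1)$ of points. So the copies agree in the last two rounds, which determine all spins of $B$.
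\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(a)]
    By Lemma \ref{lem:barrier} and symmetry, $\mu(\mc A_s) \ge \mu(\mc W_s) = 1/q - o(1)$. The events $\mc A_s$ are disjoint. By Lemma \ref{lem:broadcast}, we can therefore couple the outcome of the first stage with a sample of $\mu$, so that both lie in the same $\mc A_s$ with probability at least $1 - \ee/2$. The second stage preserves $\mu$. By Lemma \ref{lem:couple}, after this stage the law on $B$ is within $\ee/2 + o(1)$ of $\mu_B$. Finally, update the blocks $V(K_x) \setminus \{x\}$ for all $x \in V(B)$. The same bound then holds on $G$.

    We have used $O(n\log n)$ updates of blocks of bounded size. By Lemma \ref{lem:basic}(a), each can be replaced by $O(\log n)$ sweeps with an error of at most $n^{-2}$. The resulting word has length $O(N\log^2 N)$, and its distance to $\mu$ is at most $\ee/2 + o(1)$.
\end{proof}

\subsection{The uncensored dynamics}\label{subsec:slow}

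The probability $\mu(\mathbf 1)$ may be far smaller than the bound in Lemma \ref{lem:barrier}, because of the entropy of the pendant parts. So the energy barrier alone does not confine the dynamics. We show that the pendant parts relax before the core has moved much.

\begin{lemma}\label{lem:warm}
    If $M$ is large, then there is an event $\mc G$, determined by the updates up to time $M$, with the following properties. It has probability at least $1 - e^{-n/M^2}$, it implies that $X(t) \in \mc W_1$ for all $t \le M$, and
    \begin{equation}\label{eq:warm}
        \PP_{\mathbf 1}[\mc G,\ X(M) = \sigma] \le (8q)^{2n}\mu(\sigma) \quad \text{for all } \sigma.
    \end{equation}
\end{lemma}
\begin{proof}
    Give each ring an independent uniform mark. The new spin is found by inverting its distribution function at the mark, with spin $1$ listed first. For $x \in V(B)$, let $X^x$ be the dynamics on $K_x$ started from $\mathbf 1$, with the same clocks and marks, but with the spin of $x$ held at $1$. Let $N_a(t)$ be the number of the $M$ leaves of $x$ that have spin $a$ in $X^x(t)$. Let $\Delta_0$ bound the degrees before the leaves are attached, so that $\Delta_0$ does not depend on $M$.

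    Say that $x$ \emph{fails} if its clock rings at some time $t \le M$ with a mark greater than
    \[
        1 - \sum_{a \neq 1}e^{\beta(\Delta_0 + N_a(t) - N_1(t))}.
    \]
    As long as $X = X^x$ on $K_x$, this is a lower bound for the probability that $x$ chooses spin $1$. Hence, if $x$ does not fail, then $X = X^x$ on $K_x$ throughout $[0,M]$. The processes $X^x$ and their failure events are independent for different $x$.

    At a fixed time, the leaves in $X^x$ are independent and have bias at least $\theta = f(\beta) > 0$. By Hoeffding's inequality, $N_1(t) - N_a(t) \le \theta M/2$ has probability at most $e^{-\theta^2M/8}$ for each $a \neq 1$. The clock and the marks of $x$ are independent of $X^x$. So $x$ fails with probability at most
    \[
        \zeta_M = qM\big(e^{-\theta^2M/8} + e^{\beta\Delta_0 - \beta\theta M/2}\big).
    \]
    Let $\mc G$ be the event that at most $n/M^2$ vertices fail. With $j = \lceil n/M^2\rceil$ and $M$ large,
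    \[
        \PP_{\mathbf 1}[\mc G^c] \le \binom{2n}{j}\zeta_M^j \le (2eM^2\zeta_M)^j \le e^{-n/M^2}.
    \]
    For $M \ge 4$, the event $\mc G$ implies that $X$ stays in $\mc W_1$ up to time $M$.

    It remains to prove \eqref{eq:warm}. Let $\pi_x^a$ be the Gibbs measure on $K_x$ conditioned on $\sigma(x) = a$. Then
    \[
        \mu(\sigma) = \mu_B(\sigma)\prod_{x \in V(B)}\pi_x^{\sigma(x)}(\sigma), \qquad \pi_x^{\sigma(x)}(\sigma) \ge e^{-C_1M},
    \]
    where $C_1$ does not depend on $M$. In $X^x$, the device and the leaves evolve independently. The device is one of at most three fixed irreducible chains, so its density at time $M$ with respect to equilibrium tends to $1$ uniformly as $M \to \infty$. For each leaf, this density is at most $1 + qe^{-M}$. So for large $M$, the law of $X^x(M)$ is at most $2\pi_x^1$. Summing over the set $S$ of failing vertices gives
    \[
        \PP_{\mathbf 1}[\mc G,\ X(M) = \sigma] \le \sum_{|S| \le n/M^2}\ \prod_{x \in V(B) \setminus S}2\pi_x^1(\sigma).
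    \]
    In a nonzero term, $\sigma = 1$ on $V(B) \setminus S$, and hence $\mu_B(\sigma) \ge q^{-2n}e^{-\beta\Delta_0|S|}$. For large $M$, such a term is at most
    \[
        (2q)^{2n}e^{(\beta\Delta_0 + C_1M)n/M^2}\mu(\sigma) \le (4q)^{2n}\mu(\sigma).
    \]
    There are at most $2^{2n}$ terms, which proves \eqref{eq:warm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(b)]
    The stationary dynamics makes $Nt$ updates on average by time $t$, and its law after each update is $\mu$. So it visits $\mc R$ by time $t$ with probability at most $(1 + Nt)\mu(\mc R)$. By Lemmas \ref{lem:barrier} and \ref{lem:warm} and the Markov property at time $M$,
    \[
        \PP_{\mathbf 1}[X \text{ leaves } \mc W_1 \text{ by time } t] \le e^{-n/M^2} + (8q)^{2n}(1 + Nt)\mu(\mc R) \le e^{-n/M^2} + 4^{-n}(1 + Nt).
    \]
    Since $N$ is of order $n$, this is at most $e^{-cN}$ for $t \le e^{cN}$, provided that $c$ is small and $n$ is large. On the other hand, $\mu(\mc W_1) \le 1/q$ by symmetry. Testing the event $\mc W_1$ gives the result.
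\end{proof}

\appendix
\section{Appendix}

\subsection{Embedding into the square lattice}

\begin{lemma}\label{lem:embed}
    Let $G$ be a connected planar graph and let $\lambda > 0$. For all large $\beta$, there is an induced subgraph of $\ZZ^2$ consisting of the following pieces:
    \begin{itemize}[leftmargin=*]
        \item disjoint trees $T_x$, one for each vertex $x$ of $G$, with $O(e^{2\beta/3})$ vertices each,
        \item for each edge $\{x,y\}$ of $G$, a path of length $(\lambda + o(1))e^\beta$ from $T_x$ to $T_y$, whose interior meets no other piece.
    \end{itemize}
\end{lemma}
\begin{proof}
    Every planar graph is a minor of a square grid \cite{RS}. So there are disjoint trees in $\ZZ^2$, one for each vertex of $G$, and for each edge of $G$ a lattice edge joining the two corresponding trees. Dilate this picture by $s = \lceil e^{2\beta/3}\rceil$, so that each of its edges becomes a segment of length $s$. The result is an induced subgraph.

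    We lengthen each connecting segment near its midpoint. Let $b = \lfloor s/8\rfloor$. Insert $j = \lfloor \lambda e^\beta/(2b)\rfloor$ rectangular detours of height $b$ and width $2$, with gaps of length $2$ between them. Each detour replaces two edges of the segment. The new path is induced and has length $s + 2bj = (\lambda + o(1))e^\beta$. Since $j = o(s)$, the detours stay within $\ell^\infty$-distance $s/8$ of the midpoint. Every other segment is at distance at least $s/2$ from this midpoint. So no new adjacency is created.
\end{proof}

\subsection{Auxiliary function}

Recall that $f(h) = (e^h - 1)/(e^h + q - 1)$. It is an increasing bijection from $[0,\infty)$ to $[0,1)$.

\begin{lemma}\label{lem:aux}
    The function $f$ has the following properties.
    \begin{enumerate}[(a), leftmargin=*]
        \item Sum the weight of a path of length $\ell$ and coupling $\beta$ over its interior spins. Up to a constant factor, the result is the weight of one edge of coupling $J_\ell$, where $f(J_\ell) = f(\beta)^\ell$.
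        \item Let $0 < m_1 < m_2 < f(\log(q-1))$, $\gamma = f^{-1}(m_2)/m_2$, and $\psi(m) = f(\gamma m)$. Then $\psi^j(m_1) \to 0$ as $j \to \infty$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $\Pi$ be the $q \times q$ matrix with all entries $1/q$. The weight matrix of an edge of coupling $J$ is a multiple of $\Pi + f(J)(\mathrm{Id} - \Pi)$. Since $\Pi^2 = \Pi$, taking the $\ell$-th power gives (a).

    For (b), we compute
    \[
        f''(h) = \frac{qe^h(q - 1 - e^h)}{(e^h + q - 1)^3}.
    \]
    So $f$ is strictly convex on $[0,\log(q-1)]$, and $\psi$ is strictly convex on $[0,m_2]$. As $\psi$ fixes $0$ and $m_2$, we have $0 < \psi(m) < m$ for $0 < m < m_2$. The iterates of $m_1$ therefore decrease to a fixed point, which must be $0$.
\end{proof}

\end{document}
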